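\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFm}{\mathsf{ZF}^{-}}
\newcommand{\ZFAm}{\mathsf{ZFA}^{-}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\Bas}{\mathsf{B}}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{overviewtheorem}{Theorem}
\renewcommand{\theoverviewtheorem}{\Alph{overviewtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
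\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title[Bases over a single field without Foundation]
{Existence of bases over a single field, without Foundation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We work in set theory without Foundation, with or without atoms, and fix an
arbitrary field $K$. We prove that if every $K$-vector space has a basis, then
every $K$-vector space has a well-orderable basis. Hence the existence of bases
over $\Q$ alone, over $\mathbb F_2$ alone, or over any one linearly orderable
field is equivalent to the Axiom of Choice. For all other fields we determine
its exact strength.
\end{abstract}

\maketitle

\section{Introduction}

Zorn's lemma gives every vector space a basis, and it is an old problem to
decide how much of the Axiom of Choice ($\AC$) can be recovered from this
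conclusion. Blass~\cite{Blass84} proved that in $\ZF$ all of it can. He derived
the Axiom of Multiple Choice ($\MC$), which implies $\AC$ when Foundation is
available, and he did so with a field of scalars built from the sets to be
chosen from. Two questions remained: whether Foundation is needed, and whether
one field is enough. For a field $K$, let $\Bas(K)$ be the statement that every
$K$-vector space has a basis.

Both questions have recently been answered, but separately. Fernandes,
Mezabarba and Rodrigues~\cite{FMR} removed Foundation. They assume $\Bas(K)$ for
all fields of characteristic zero, and use it along a transfinite chain of
fields. Guo~\cite{Guo} fixed the field, answering in $\ZF$ questions of
Bleicher~\cite{Bleicher} and Morillon~\cite[Question~1]{Morillon}, but the last
step of his proof needs Foundation. We write $\ZFAm$ for set theory with atoms
and without Foundation. The set of atoms may be empty, so its theorems hold in
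$\ZFm$, that is, $\ZF$ without Foundation, as well as in $\ZFA$. We shall rely
on the following part of Guo's work.

\begin{theorem}[Guo {\cite[Corollary~4.4]{Guo}}]\label{thm:guo}
In $\ZFAm$, if $\Bas(K)$ holds for some field $K$, then the power set of every
ordinal is well-orderable.
\end{theorem}

Guo states this in $\ZF$, but his proof uses neither Foundation nor the absence
of atoms. Foundation enters only afterwards, when he deduces $\AC$. For
well-orderable $K$, Theorem~\ref{thm:guo} also follows directly from the
statement of his main theorem, as explained in
Section~\ref{sec:preliminaries}.

Can the two improvements be made at once? Guo leaves this open, and shows that
the answer must depend on the field. In the second Fraenkel model, where $\AC$
fails, he finds a field $K$, not well-orderable there, over which every vector
space has a well-orderable basis~\cite[Proposition~5.1]{Guo}. We prove that his
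example shows the only way in which $\Bas(K)$ can hold.

\begin{theorem}\label{thm:main}
In $\ZFAm$, the following are equivalent for every field $K$:
\begin{enumerate}
\item every $K$-vector space has a basis;
\item every $K$-vector space has a well-orderable basis;
\item $\MC$ holds, and every set is the image of a subset of
$\alpha\times K^{<\omega}$ for some ordinal $\alpha$.
\end{enumerate}
In particular, if the set $K$ can be linearly ordered, then $\Bas(K)$ is
equivalent to $\AC$.
\end{theorem}

Thus the class of all fields of characteristic zero in~\cite{FMR} can be
replaced by any one of $\Q$, $\mathbb R$, $\mathbb C$ or $\mathbb F_p$.
Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to five statements,
each introduced before those it depends on. They are proved in
Sections~\ref{sec:finite} and~\ref{sec:basis}, after the necessary tools have
been developed. Section~\ref{sec:conclusion} finds the strength of the
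assertion that $\Bas(K)$ holds for at least one field.

\section{Structure of the proof}\label{sec:structure}

From now on we argue in $\ZFAm$, and $K$ is a fixed field. The passage from (3)
to (2) is a matter of polynomial interpolation.

\begin{overviewtheorem}\label{thm:interpolation}
Assume $\MC$. If a $K$-vector space is the image of a subset of
$\alpha\times K^{<\omega}$ for some ordinal $\alpha$, then it has a
well-orderable basis.
\end{overviewtheorem}

The substance of Theorem~\ref{thm:main} is the passage from (1) to (3). Assume
$\Bas(K)$ and let $X$ be a set. In Section~\ref{sec:orbits} we place $X$ in a
transitive set $U$ closed under the constructions of linear algebra, and use
$\Bas(K)$ to make certain choices for all the vector spaces in $U$ at once. We
then call two finite tuples from $U$ equivalent if they cannot be told apart by
means of these choices. The equivalence classes can be well-ordered. For a
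finite tuple $q$, the \emph{orbit} $O(a/q)$ of $a$ over $q$ consists of all $a'$
such that $qa'$ is equivalent to $qa$, and $a$ is \emph{invariant} over $q$ if
$O(a/q)=\{a\}$. These sets behave like the orbits of a group fixing $q$,
although no group is present. The next four theorems refer to this setting.

\begin{overviewtheorem}\label{thm:scalars}
There is a finite tuple $q$ such that every $x\in X$ is invariant over $qt$ for
some $t\in K^{<\omega}$.
\end{overviewtheorem}

This will be deduced, with one more use of $\Bas(K)$, from the central result
of the paper.

\begin{overviewtheorem}\label{thm:finite}
Every orbit is finite.
\end{overviewtheorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Given a family of nonempty sets, let $X$ be its union. Assign to
each member its intersection with the first orbit, over the empty tuple, that
meets it. By Theorem~\ref{thm:finite}, this proves $\MC$. Now let $X$ be
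arbitrary, take $q$ from Theorem~\ref{thm:scalars}, and index the equivalence
classes of tuples by an ordinal $\alpha$. If $x$ is invariant over $qt$, then
$x$ is determined by $t$ and the index of the class of $qtx$. This proves (3).
Theorem~\ref{thm:interpolation} gives (3)$\Rightarrow$(2), and
(2)$\Rightarrow$(1) is trivial.

Under $\MC$, a linearly orderable set is well-orderable
(Section~\ref{sec:preliminaries}). So if $K$ is linearly orderable and (3)
holds, every set is an image of a well-orderable set, and $\AC$ follows.
Conversely, $\AC$ gives (1) by Zorn's lemma.
\end{proof}

To prove Theorem~\ref{thm:finite} we play two facts about infinite orbits
against each other. Let $K^{(L)}$ be the space of finitely supported functions
$L\to K$, with each $y\in L$ identified with its indicator function. Let $W(L)$
be the subspace of functions whose values sum to zero. The first fact provides
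an orbit with very few invariant subspaces.

\begin{overviewtheorem}\label{thm:minimal}
If there is an infinite orbit over $q$, then there is an infinite orbit $Y$
over $q$ such that:
\begin{enumerate}
\item $O(y'/qy)$ is infinite for all distinct $y,y'\in Y$;
\item every nonzero subspace of $K^{(Y)}$ that is invariant over $q$ has finite
codimension.
\end{enumerate}
\end{overviewtheorem}

The second produces invariant subspaces. A \emph{forest} on $L$ is a set
$\Fcal$ of finite subsets of $L$, each with at least two elements, such that
the sum of the spaces $W(\beta)$, $\beta\in\Fcal$, is direct. Its members are
called \emph{blocks}.

\begin{overviewtheorem}\label{thm:forest}
Every infinite orbit over $q$ carries a forest that is itself an infinite orbit
over $q$.
\end{overviewtheorem}

We apply Theorem~\ref{thm:forest} twice, first to $Y$ and then to the blocks
through a point of $Y$. The result is a nonzero invariant subspace of $K^{(Y)}$
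of infinite codimension, which contradicts Theorem~\ref{thm:minimal}. The idea
that a splitting property of $W(L)$ should yield a tree comes from the theory
of groups acting on graphs~\cite{DD}, though we use no result of that theory.

\section{Set-theoretic preliminaries}\label{sec:preliminaries}

Our conventions for atoms are those of~\cite[Chapter~4]{Jech}. The axiom $\MC$
says that one can assign to each member of a family of nonempty sets a finite
nonempty subset of it. By L\'evy's lemma~\cite{Levy}, which does not need
Foundation, $\MC$ implies that every set has a partition into finite sets
indexed by an ordinal. In particular, it implies that every linearly orderable
set is well-orderable.

We write $h(Z)$ for the Hartogs number of $Z$. No subset of $Z$ maps onto
$h(\Pow(Z))$, since the fibers would inject that ordinal into $\Pow(Z)$.

Let $\WF$ be the class of well-founded sets with no atoms in their transitive
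closures. It is a model of $\ZF$ and contains every subset of each of its
members. H.~Rubin proved in $\ZF$ that $\AC$ holds if the power set of every
ordinal is well-orderable (see~\cite[Theorem~9.1]{Jech}). Hence
Theorem~\ref{thm:guo} has the following consequence, which is the only form in
which we use it.

\begin{lemma}\label{lem:kernel}
If $\Bas(K)$ holds, then every set in $\WF$ is well-orderable.
\end{lemma}

If $K$ is well-orderable, it has a copy in $\WF$, and $\Bas(K)$ holds in $\WF$
for that copy. In this case the lemma is simply \cite[Theorem~1.1]{Guo}, the
equivalence of $\Bas(K)$ and $\AC$ in $\ZF$, applied inside $\WF$.

\section{Elementary linear algebra}\label{sec:linear}

All vector spaces are over $K$. The first three lemmas extract from $\Bas(K)$
the choices mentioned in Section~\ref{sec:structure}. In each of them the
choice is made for a whole family at once, by passing to a direct sum.

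\begin{definition}
A \emph{frame} for $V$ is a family $(w_\varphi)_{\varphi\in\Phi}$ of nonzero
vectors, indexed by a set $\Phi$ of nonzero linear forms on $V$, such that for
every $v\in V$ the set $\Phi(v)=\{\varphi\in\Phi:\varphi(v)\neq0\}$ is finite
and $v=\sum_{\varphi\in\Phi(v)}\varphi(v)w_\varphi$.
\end{definition}

\begin{lemma}\label{lem:frames}
Assume $\Bas(K)$. For every family $(V_i)_{i\in I}$ of vector spaces there is a
function assigning to each $i$ a frame for $V_i$.
\end{lemma}

\begin{proof}
Fix a basis $B$ of $\bigoplus_iV_i$. For $b\in B$, let $b_i$ be the $i$-th
component of $b$, and let $\varphi_{b,i}$ be the restriction to $V_i$ of the
coordinate form of $b$. Each $v\in V_i$ equals the finite sum
$\sum_b\varphi_{b,i}(v)b_i$. A nonzero form $\varphi$ on $V_i$ equals
$\varphi_{b,i}$ for only finitely many $b$, since these $b$ occur in the
expansion of any $v$ with $\varphi(v)\ne0$. Let $w_\varphi$ be the sum of the
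corresponding $b_i$, and keep those $\varphi$ for which $w_\varphi\neq0$.
\end{proof}

The next lemma is due to Morillon~\cite[Proposition~4]{Morillon}. We give the
proof found in~\cite[\S2]{Guo}.

\begin{lemma}\label{lem:extend}
Assume $\Bas(K)$. For every family of linear forms $f_i$ on subspaces
$N_i\subseteq V_i$, there is a family of linear forms on the spaces $V_i$
extending them.
\end{lemma}

\begin{proof}
Let $f$ be the form $\sum_if_i$ on the subspace $\bigoplus_iN_i$ of
$V=\bigoplus_iV_i$. We may assume that $f(a)=1$ for some $a$. Some coordinate
form of a basis of $V/\ker f$ is nonzero on the image of $a$. A multiple of it
pulls back to an extension of $f$, which we restrict to each $V_i$.
\end{proof}

For linear maps $f_n:V_n\to V_{n+1}$, $n<\omega$, write $f_{m,n}:V_m\to V_n$
for their composite, with $f_{n,n}$ the identity. A \emph{return} for $(f_n)$
is a sequence of linear maps $g_n:V_{n+1}\to V_n$ such that, for every
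$v\in V_0$,
\[
 g_nf_{0,n+1}v=f_{0,n}v\qquad\text{for all sufficiently large }n.
\]
This condition is modeled on the work of Bass~\cite{Bass} and
Chase~\cite{Chase} on descending chain conditions. The choice of columns in the
next proof is adapted from~\cite[Theorem~2.3]{Guo}.

\begin{lemma}\label{lem:return}
Assume $\Bas(K)$. For every family of sequences $(f_n)$ as above, there is a
function assigning a return to each of them.
\end{lemma}

\begin{proof}
It suffices to treat one sequence. Indeed, a return for the direct sum of the
family gives a return for each member, by composing with inclusions and
projections.

Let $Z=\{(m,v,l):m,l<\omega,\ v\in V_m\}$ and $\theta=h(\Pow(Z))$. Let $M$ be
the space of arrays $u=(u(n,\xi))_{n<\omega,\,\xi<\theta}$ with
$u(n,\xi)\in V_n$ and only finitely many nonzero entries in each row $n$. Fix a
basis $B$ of $M$.

We define $\xi_n<\theta$ by recursion, and let $j_n:V_n\to M$ place a vector in
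position $(n,\xi_n)$. Given $\xi_m$ for $m<n$, let $B_n$ be the set of basis
vectors occurring in the expansion of some $j_mv$ with $m<n$ and $v\in V_m$.
For fixed $m$ and $v$, the basis vectors occurring in $j_mv$ use only finitely
many columns in row $n$, and these can be listed in increasing order. So the
set of $\xi$ with $b(n,\xi)\ne0$ for some $b\in B_n$ is the image of a subset
of $Z$, and is not all of $\theta$. Let $\xi_n$ be the least ordinal outside it.

Let $P_n$ be the projection, along $B$, onto the span of
$B_{n+1}\setminus B_n$, and put $\rho_n(u)=(P_nu)(n,\xi_n)$. Then
$\rho_nj_m=0$ for $m<n$. Also $\rho_nj_n$ is the identity, because the terms of
$j_nv$ removed by $P_n$ lie in $B_n$ and so vanish at $(n,\xi_n)$. Finally, the
sets $B_{n+1}\setminus B_n$ are disjoint, so each $u$ has $\rho_n(u)=0$ for
large $n$.

For $v\in V_n$, let $J_nv$ be the array with $f_{n,l}v$ in position $(l,\xi_l)$
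for every $l\geq n$, and zeros elsewhere. For $v\in V_0$ we have
\[
 J_0v=\sum_{m\le n}j_mf_{0,m}v+J_{n+1}f_{0,n+1}v .
\]
For large $n$, applying $\rho_n$ gives
$0=f_{0,n}v+\rho_nJ_{n+1}f_{0,n+1}v$. Thus $g_n=-\rho_nJ_{n+1}$ is a return.
\end{proof}

We shall also need two properties of forests, which require no choice. Put
$\Fcal_y=\{\beta\in\Fcal:y\in\beta\}$.

\begin{lemma}\label{lem:leaves}
Let $\Fcal$ be a forest on a nonempty set $L$.
\begin{enumerate}
\item The linear map $s:K^{(\Fcal)}\to K^{(L)}$ with
$s(\beta)=\sum_{y\in\beta}y$ is injective and not surjective.
\item The sum of the subspaces $W(\Fcal_y)\subseteq K^{(\Fcal)}$, $y\in L$, is
direct.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the bipartite graph joining each block to its points. It has no cycle.
Indeed, a cycle $y_0,\beta_0,y_1,\dots,\beta_{r-1},y_r=y_0$ would give nonzero
vectors $y_i-y_{i+1}\in W(\beta_i)$, from distinct blocks, with sum zero.

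(1) Let $u\in K^{(\Fcal)}$ be nonzero. The blocks in $\supp u$ and their points
form a finite acyclic graph with an edge, so at least two of its vertices have
degree one. These are points, as blocks have degree at least two, and $s(u)$ is
nonzero at both. Hence $s(u)$ is neither zero nor an element of $L$.

(2) Suppose that a finite sum $\sum_yu_y$, with $u_y\in W(\Fcal_y)$, is zero.
The edges $(y,\beta)$ with $u_y(\beta)\neq0$ form a finite acyclic graph with no
vertex of degree one. So there are no such edges.
\end{proof}

\section{Orbits}\label{sec:orbits}

Assume $\Bas(K)$ and fix a set $X$. Let $U_0$ be the transitive closure of
$\{X,K,\omega\}$, where $K$ carries its operations, and put
\[
 U_{n+1}=U_n\cup\Pow(U_n),\qquad U=\bigcup_{n<\omega}U_n .
\]
The set $U$ is transitive, contains the subsets of its members, and is closed
under pairs, products and power sets. So spans, quotients, duals and the spaces
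$K^{(L)}$ can be formed within $U$. These notions, and finiteness, are
correctly expressed by first-order formulas about $U$.

Apply Lemmas~\ref{lem:frames}, \ref{lem:extend} and~\ref{lem:return} to the
families of all their instances that belong to $U$. We obtain three functions
with values in $U$, the \emph{selectors}, which provide frames, extensions of
forms, and returns. Let $\mathfrak U$ be the structure on $U$ with the relation
$\in$, the graphs of the selectors, and constants for $\varnothing$, $X$, $K$
and $U_0$.

We use the standard back-and-forth analysis of a structure
(see~\cite[Chapter~3]{Hodges}). For a finite tuple $a$ from $U$, let
$\sigma_0(a)\in\omega$ code its length and atomic type. Put
\[
 \sigma_{\xi+1}(a)=\bigl(\sigma_\xi(a),\{\sigma_\xi(ac):c\in U\}\bigr),
\]
and let $\sigma_\xi(a)=(\sigma_\eta(a))_{\eta<\xi}$ at limit ordinals. All
these objects belong to $\WF$. The equivalence relations
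$\sigma_\xi(a)=\sigma_\xi(b)$ decrease with $\xi$, so by Hartogs's theorem they
stabilize at a relation $\equiv$. It has the \emph{extension property}:
\[
 \text{if $a\equiv b$ and $c\in U$, then $ac\equiv bd$ for some $d\in U$.}
\]
It is the coarsest relation with this property that preserves atomic types, so
it is respected by permuting, repeating and deleting entries. By induction on
formulas, equivalent tuples satisfy the same formulas in $\mathfrak U$. In
particular, a tuple may be replaced by the element of $U$ that codes it. By
Lemma~\ref{lem:kernel}, the equivalence classes can be well-ordered, and we fix
such an ordering.

Write $a\equiv_qa'$ for $qa\equiv qa'$. Orbits and invariance over $q$ are
defined as in Section~\ref{sec:structure}. The orbits over $q$ inherit a
well-ordering, and so do the elements invariant over $q$. Every choice of a
``first'' such object refers to these orderings. \emph{Unless another tuple is
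indicated, orbits and invariance are understood over an arbitrary fixed tuple
$q$.}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item An element definable in $\mathfrak U$ from invariant elements is
invariant.
\item Orbits belong to $U$, and a set in $U$ is invariant exactly when it is a
union of orbits. In particular, a sequence in $U$ indexed by $\omega$ is
invariant if its terms are.
\item An invariant function maps each orbit in its domain onto an orbit.
\item The orbit $R=O((a,b)/q)$ has domain $O(a/q)$, and its fiber over $a$ is
$O(b/qa)$. If this fiber is finite, all fibers of $R$ have the same size. In
particular, $R$ is a function if $b$ is invariant over $qa$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c$ is invariant, the extension property shows that $a\equiv_qa'$ implies
$ac\equiv_qa'c$. This gives (1), and shows that an invariant set is a union of
orbits. Each $U_n$ and each natural number is definable, hence invariant, so
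every orbit lies in some $U_n$. Suppose that $A\in U$ is a union of orbits and
$A'\equiv_qA$. Given $c$, take $c'$ with $A'c\equiv_qAc'$. Then $c\in A'$ if and
only if $c'\in A$, if and only if $c\in A$. So $A'=A$, which proves (2).
Statement (3) and the first sentence of (4) follow from the extension property.
The rest of (4) holds because $R$ is invariant, and ``the fiber of $R$ over $a$
has $n$ elements'' is a first-order statement about $R$ and $a$.
\end{proof}

We use this lemma freely. For example, a selector applied to invariant data
yields an invariant result. One instance will recur. For a finite nonempty set
$S\in U$, the selector extends the form $\lambda\cdot1\mapsto\lambda$ from the
constant functions to $K^{(S)}$. Its values on the points of $S$ define a
vector
\begin{equation}\label{eq:mean}
 m_S\in K^{(S)}\quad\text{with}\quad\sum_{y\in S}m_S(y)=1,
\end{equation}
which is definable from $S$.

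Call $a$ \emph{algebraic} if $O(a/q)$ is finite. Write $a\le b$ if $O(a/qb)$ is
finite. Write $a\sim b$ if $a\le b\le a$, and $a<b$ if $a\le b$ and
$b\not\le a$. The relation $\le$ is transitive: if $a\le b\le c$, then
$O(a/qc)$ is covered by the finite fibers of $O((b,a)/q)$ over the finitely
many points of $O(b/qc)$. Likewise, $a$ is algebraic if $a\le b$ for some
algebraic $b$, and $(a,a')\le b$ if $a\le b$ and $a'\le b$. By
Lemma~\ref{lem:basic}(4), the restrictions of $\le$, $\sim$ and $<$ to an
invariant set are invariant. Finally, every member $a$ of a finite set
invariant over $qb$ satisfies $a\le b$.

\section{Chain conditions}\label{sec:chains}

We keep the setting of Section~\ref{sec:orbits}. The results of this section
all come from the selected returns.

\begin{lemma}\label{lem:uniform}
Let $E$ be a finite union of orbits, and let $(f_n:V_n\to V_{n+1})\in U$ be an
invariant sequence of linear maps with $V_0=K^{(E)}$. There are invariant
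linear maps $g_n$ with $g_nf_{0,n+1}=f_{0,n}$ for all large $n$.
\end{lemma}

\begin{proof}
Take the selected return. For $e\in E$, let $n(e)$ be the least number from
which on $g_nf_{0,n+1}e=f_{0,n}e$. The function $e\mapsto n(e)$ is invariant,
hence constant on orbits, hence bounded.
\end{proof}

\begin{lemma}\label{lem:acc}
Let $E$ be a finite union of orbits and $f:P\to K^{(E)}$ an invariant function.
There is a finite union of orbits $P'\subseteq P$ such that $f[P']$ and $f[P]$
have the same span.
\end{lemma}

\begin{proof}
Otherwise, by repeatedly adding the first orbit that enlarges the span, we
obtain a strictly increasing sequence of invariant subspaces $N_n$ with
$N_0=0$. Apply Lemma~\ref{lem:uniform} to the natural maps
$K^{(E)}/N_n\to K^{(E)}/N_{n+1}$. For large $n$ it gives
$N_{n+1}=\ker f_{0,n+1}\subseteq\ker f_{0,n}=N_n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dcc}
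Every nonempty invariant set $A\in U$ has a minimal element, that is, an
element $a$ such that no $a'\in A$ satisfies $a'<a$.
\end{lemma}

\begin{proof}
Suppose not, and let $A_0$ be an orbit contained in $A$. Given an orbit
$A_n\subseteq A$, let $R_n$ be the first orbit of pairs $(a,a')\in A_n\times A$
with $a'<a$, and let $A_{n+1}$ be its range. For $a\in A_n$ the fiber $R_n(a)$
is finite and nonempty. Using~\eqref{eq:mean}, define
$f_n:K^{(A_n)}\to K^{(A_{n+1})}$ by $f_n(a)=m_{R_n(a)}$. These maps preserve the
sum of the coefficients. Fix $a_0\in A_0$ and put $v_n=f_{0,n}a_0$. Then
$S_n=\supp v_n$ is finite and nonempty.

By Lemma~\ref{lem:uniform}, $v_n=g_nv_{n+1}$ for some $n$ and some invariant
$g_n$. Each $a\in S_n$ therefore lies in $\supp g_n(b)$ for some
$b\in S_{n+1}$, whence $a\le b$. Since $v_{n+1}=f_nv_n$, we also have $b<a'$ for
some $a'\in S_n$. Thus every element of $S_n$ is strictly below another one,
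which is impossible in a finite nonempty set.
\end{proof}

\begin{lemma}\label{lem:classes}
In every orbit, the classes of $\sim$ are finite.
\end{lemma}

\begin{proof}
Let $Y$ be such a class. The function taking a point of the orbit to its class
is invariant, so $Y$ is a single orbit over $qY$. Replacing $q$ by $qY$, we may
assume that $Y$ is an orbit and that $y\sim y'$ for all $y,y'\in Y$. Suppose
that $Y$ is infinite.

Call a set \emph{admissible} if it is a nonempty finite union of orbits
contained in $Y^r$ for some $r\geq1$. Any two members of admissible sets are
related by $\sim$. Let $\gamma:K^{(E)}\to K^{(E')}$ be an invariant linear map,
with $E$ and $E'$ admissible. The pairs $(e,e')$ with $\gamma(e)(e')\ne0$ form
finitely many orbits, since $E$ has finitely many orbits and each $\gamma(e)$
has finite support. Each of these orbits has finite fibers in both directions.
So the matrix of $\gamma$ has finitely many nonzero entries in each row and
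each column, and it has a transpose $\gamma^{\top}:K^{(E')}\to K^{(E)}$.
Transposition reverses composition.

Let $k$ be the field of invariant elements of $K$. For an orbit $E$, let
$\Lambda(E)$ be the set of invariant functions $E\to K$, which we also regard
as linear forms on $K^{(E)}$. Such a function vanishes everywhere or nowhere,
so $\Lambda(E)$ is a field extension of $k$.

\begin{claim}\label{claim:degree}
If $E$ is an admissible orbit, then $[\Lambda(E):k]$ is finite.
\end{claim}

\begin{proof}[Proof of Claim]
Elements of $\Lambda(E)$ that are independent over $k$ are independent over
$K$. Indeed, a minimal $K$-linear relation among them with first coefficient
$1$ is unique, so its coefficients are invariant.

Suppose that the degree is infinite. We construct admissible sets $E_n$, with
$E_0=E$, and invariant maps $\gamma_n:K^{(E_{n+1})}\to K^{(E_n)}$, such that the
image $N_n$ of $\pi_n=\gamma_0\cdots\gamma_{n-1}$ has codimension $n$ in
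$K^{(E)}$. At stage $n$, the preceding paragraph shows that some form in
$\Lambda(E)$ does not vanish on $N_n$. Let $u$ be the first one, and put
$f=u\pi_n$. The kernel of $f$ is spanned by the vectors $f(e')e-f(e)e'$ with
$e,e'\in E_n$. By Lemma~\ref{lem:acc}, finitely many orbits of pairs $(e,e')$
suffice. Let $E_{n+1}$ consist of the concatenations $ee'$ of these pairs, for
the first such finite set of orbits, and put $\gamma_n(ee')=f(e')e-f(e)e'$.
Then $N_{n+1}=N_n\cap\ker u$, as required.

All the $E_n$ lie in $Y^{<\omega}$, so the sequence $(\gamma_n^\top)$ belongs
to $U$. Lemma~\ref{lem:uniform} gives $\pi_n^\top=g_n\pi_{n+1}^\top$ for some
$n$ and some invariant $g_n$. Then $\pi_n=\pi_{n+1}g_n^\top$, so
$N_n\subseteq N_{n+1}$, a contradiction.
\end{proof}

By Lemma~\ref{lem:acc}, there are distinct orbits $R_1,\dots,R_r$ of pairs of
distinct points of $Y$ such that the differences $y-y'$, for $(y,y')$ in
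$R=\bigcup_iR_i$, span $W(Y)$. Hence $R$ is the edge set of a connected graph on
$Y$, in which every vertex has finite degree. Define $k$-linear maps
$\Out_i,\In_i:\Lambda(R_i)\to\Lambda(Y)$ by
\[
 (\Out_if)(y)=\sum_{y':\,(y,y')\in R_i}f(y,y'),\qquad
 (\In_if)(y)=\sum_{y':\,(y',y)\in R_i}f(y',y).
\]
Both are surjective. For instance, $u=\Out_if$ for
$f(y,y')=u(y)\,m_{R_i(y)}(y')$.

By Claim~\ref{claim:degree}, we can fix a nonzero $k$-linear form
$\tau:\Lambda(Y)\to k$. Then $\tau\Out_i$ and $\tau\In_i$ are nonzero $k$-linear
forms on the finite field extension $\Lambda(R_i)$ of $k$. The dual of a finite
extension is one-dimensional over that extension, so there is a nonzero
$w_i\in\Lambda(R_i)$ with
\begin{equation}\label{eq:balance}
 \tau(\Out_if)=\tau(\In_i(w_if))\qquad\text{for all }f\in\Lambda(R_i).
\end{equation}
Define an invariant linear map $\delta:K^{(Y)}\to K^{(R)}$ by
\[
 (\delta v)(y,y')=v(y)-w_i(y,y')v(y')\qquad\text{for }(y,y')\in R_i.
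\]
Since $w_i$ vanishes nowhere, $\delta v=0$ implies that $\supp v$ is a union of
components of the graph. The graph is connected and infinite, so $\delta$ is
injective.

Take $u\in\Lambda(Y)$ with $\tau(u)\ne0$. The selector extends $u\delta^{-1}$
from the image of $\delta$ to an invariant form on $K^{(R)}$, given by
functions $f_i\in\Lambda(R_i)$. Evaluating it at $\delta y$ for each $y\in Y$,
we obtain
\[
 u=\sum_{i=1}^r\bigl(\Out_if_i-\In_i(w_if_i)\bigr).
\]
By~\eqref{eq:balance}, $\tau(u)=0$, a contradiction.
\end{proof}

\section{Finiteness of the orbits}\label{sec:finite}

We continue in the setting of Section~\ref{sec:orbits}. The selected frames now
enter the argument.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $L$ be an infinite orbit. Let $A$ be the set of non-algebraic subsets $a$
of $L$ such that $a\le x$ for some $x\in L$. It is invariant and contains the
singletons, so it has a minimal element $a_0$ by Lemma~\ref{lem:dcc}. Fix
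$x\in L$ with $a_0\le x$.

We claim that every non-algebraic $a\in U$ with $a\le a_0$ satisfies
$a\sim a_0$. Put $R=O((a,x)/q)$ and $\tilde a=R(a)\subseteq L$. Then
$\tilde a\le a$. If $a'\equiv_{q\tilde a}a$, then $R(a')=\tilde a$, so
$(a',x)\in R$ and $a'$ lies in the finite set $O(a/qx)$. Thus $a\le\tilde a$.
It follows that $\tilde a\in A$ and $\tilde a\le a_0$. By minimality,
$a_0\le\tilde a\le a$, which proves the claim.

Let $Y$ be the set of $\sim$-classes in $O(a_0/q)$. They are finite by
Lemma~\ref{lem:classes}, so each is related by $\sim$ to its members, and $Y$
is an infinite orbit. Distinct points of $Y$ are not related by $\sim$. The
claim transfers to all of $O(a_0/q)$ by the extension property, and gives
\begin{equation}\label{eq:atom}
 \text{if $y\in Y$, $a\le y$ and $a$ is not algebraic, then $a\sim y$.}
\end{equation}
In particular, (1) holds.

For (2), let $N\subseteq K^{(Y)}$ be a nonzero invariant subspace. Write
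$\bar v=v+N$, and let $(w_\varphi)_{\varphi\in\Phi}$ be the selected frame for
$K^{(Y)}/N$. Every $\varphi\in\Phi(\bar y)$ satisfies $\varphi\le y$. Suppose
that some $\varphi\in\Phi$ is not algebraic. By~\eqref{eq:atom}, each $y$ with
$\varphi(\bar y)\neq0$ satisfies $y\sim\varphi$, so there is exactly one such
$y$. The union of the supports of the vectors in $N$ is nonempty and invariant,
hence equal to $Y$. Take $v\in N$ with $v(y)\neq0$. Then
$0=\varphi(\bar v)=v(y)\varphi(\bar y)\neq0$, which is absurd.

So every member of $\Phi$ is algebraic. Fix $y_0\in Y$, and let $\Psi$ be the
union of the orbits of the members of $\Phi(\bar y_0)$. This set is finite and
invariant, so it contains $\Phi(\bar y)$ for every $y\in Y$. The finitely many
vectors $w_\varphi$, $\varphi\in\Psi$, therefore span $K^{(Y)}/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $L$ be an infinite orbit and $(w_\varphi)_{\varphi\in\Phi}$ the selected
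frame for $W(L)$. By Lemma~\ref{lem:dcc}, $\Phi$ contains an orbit of minimal
elements. For each $\sim$-class $C$ in this orbit, put
\[
 \beta(C)=\bigcup_{\varphi\in C}\supp w_\varphi .
\]
This set is finite by Lemma~\ref{lem:classes}. It has at least two elements,
because each $w_\varphi$ is nonzero and its coefficients sum to zero.

Fix $\varphi\in C$. Every $y\in\beta(C)$ satisfies $y\le\varphi$. If
$\psi\in\Phi$ does not vanish on $W(\beta(C))$, then $\psi\in\Phi(y-y')$ for
some $y,y'\in\beta(C)$. Hence $\psi\le(y,y')\le\varphi$, and $\psi\sim\varphi$
by minimality. It follows that each $\psi\in\Phi$ is nonzero on $W(\beta(C))$
for at most one class $C$.

Now suppose that a finite sum $\sum_Cv_C$, with $v_C\in W(\beta(C))$, is zero.
Then every $\psi\in\Phi$ vanishes on every $v_C$, so every $v_C$ is zero. Thus
the sets $\beta(C)$ form a forest $\Fcal$. It is an orbit, being the image of
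an orbit under an invariant function. Its union is a nonempty invariant subset
of $L$, hence all of $L$, so $\Fcal$ is infinite.
\end{proof}

\begin{corollary}\label{cor:proper}
If $L$ is an infinite orbit, then $W(L)$ has a nonzero proper invariant
subspace.
\end{corollary}

\begin{proof}
Take $\Fcal$ from Theorem~\ref{thm:forest} and $s$ from
Lemma~\ref{lem:leaves}, and put $N=s[W(\Fcal)]$. This space is invariant, and it
is nonzero because $s$ is injective. All blocks have the same size, so
$N\subseteq W(L)$. Suppose that $N=W(L)$, and let $\beta\in\Fcal$. Since
$\beta\notin W(\Fcal)$, injectivity gives $s(\beta)\notin W(L)$. As $W(L)$ is a
hyperplane of $K^{(L)}$, the map $s$ is then surjective, contrary to
Lemma~\ref{lem:leaves}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that some orbit over $q$ is infinite. Take $Y$ from
Theorem~\ref{thm:minimal} and a forest $\Fcal$ on $Y$ from
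Theorem~\ref{thm:forest}. Fix $y_0\in\beta_0\in\Fcal$, and put
$L=O(\beta_0/qy_0)\subseteq\Fcal_{y_0}$. If $L$ were finite, $\bigcup L$ would
be a finite set, invariant over $qy_0$, containing a point of $Y$ other than
$y_0$. This contradicts Theorem~\ref{thm:minimal}(1), so $L$ is infinite.

Corollary~\ref{cor:proper}, applied over $qy_0$, gives a nonzero proper subspace
$N$ of $W(L)$ that is invariant over $qy_0$. By Lemma~\ref{lem:basic}(4), the
orbit of $(y_0,(L,N))$ over $q$ is an invariant function $y\mapsto(L_y,N_y)$ on
$Y$. For every $y\in Y$,
\[
 L_y\subseteq\Fcal_y\qquad\text{and}\qquad0\neq N_y\subsetneq W(L_y).
\]Put $M=s\bigl[\sum_yN_y\bigr]$, a nonzero invariant subspace of $K^{(Y)}$. By
both parts of Lemma~\ref{lem:leaves},
\[
 s\Bigl[\sum_{y\in Y}W(L_y)\Bigr]\Big/M\;\cong\;\bigoplus_{y\in Y}W(L_y)/N_y .
\]
The right side is an infinite direct sum of nonzero spaces. So $M$ has infinite
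codimension, contradicting Theorem~\ref{thm:minimal}(2).
\end{proof}

\section{Well-ordering a basis}\label{sec:basis}

Since orbits are finite, we can allow infinite sets of parameters. For
$A\subseteq U$, write $a\equiv_Aa'$ if $a\equiv_qa'$ for every finite tuple $q$
from $A$, and let $O(a/A)$ be the class of $a$. Choosing $q$ from $A$ so that
$O(a/q)$ is as small as possible, we get $O(a/A)=O(a/q)$. Applied to pairs,
this gives the extension property over $A$: if $a\equiv_Aa'$ and $b\in U$, then
$(a,b)\equiv_A(a',b')$ for some $b'$.

The next proof compares the sums over the orbits in a basis with a
finite-dimensional space of invariant vectors. This idea comes from the
finiteness criterion for field extensions in~\cite[\S5]{FMR}.

\begin{proof}[Proof of Theorem~\ref{thm:scalars}]
It suffices to find a finite $T\subseteq X$ with $O(x/K\cup T)=\{x\}$ for all
$x\in X$, for then any enumeration $q$ of $T$ is as required. Suppose that
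there is no such $T$. Put $T_0=\varnothing$. Obtain $T_{n+1}$ by adding to $T_n$
the first orbit, over the empty tuple, that contains some $x\in X$ with
$O(x/K\cup T_n)\neq\{x\}$. Each $T_n$ is a finite subset of $X$. Let $\Pi_n$ be
the partition of $T_{n+1}$ into orbits over $K\cup T_n$. At least one of its
parts has more than one element.

Every $S\in\Pi_n$ satisfies $|S|\neq0$ in $K$. Indeed, $S$ and $m_S$ are
invariant over a finite tuple from $K\cup T_n$. Adding the scalar $m_S(x)$ to
this tuple, for some $x\in S$, shows that $m_S$ is constant on $S$. Hence
$|S|\,m_S(x)=1$ by~\eqref{eq:mean}.

Define
\[
 V_n=\Bigl\{v\in K^{(T_{n+1})}:\sum_{x\in S}v(x)=0\text{ for all }S\in\Pi_n\Bigr\},
 \qquad V=\bigoplus_{n<\omega}V_n\subseteq K^{(\omega\times X)}.
\]
Each $V_n$ is nonzero and finite-dimensional. By $\Bas(K)$, the space $V$ has a
basis $B$, which is infinite and belongs to $U$. The finite sets
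$O(B/K\cup T_n)$ decrease with $n$, so they are constant from some $n_0$ on.

Let $n\geq n_0$, $S\in\Pi_n$ and $x,x'\in S$, and write $A=K\cup T_n$. Take $B'$
with $(x,B)\equiv_A(x',B')$. Then $B'\in O(B/A)=O(B/K\cup T_{n+1})$. Since
$x'\in T_{n+1}$, this gives $(x',B')\equiv_A(x',B)$. Therefore
\begin{equation}\label{eq:blind}
 x\equiv_{K\cup\{B\}}x'.
\end{equation}

The orbits over $K\cup\{B\}$ partition $B$ into infinitely many finite sets
$D$, and the vectors $v_D=\sum_{b\in D}b$ are linearly independent. Each $v_D$
is invariant over a finite tuple from $K\cup\{B\}$. Adding the scalar
$v_D(n,x)$ to this tuple and using~\eqref{eq:blind}, we see that for $n\ge n_0$
the $n$-th component of $v_D$ is constant on every $S\in\Pi_n$. Its sum over
$S$ is zero and $|S|\ne0$ in $K$, so this component vanishes. Thus all the
$v_D$ lie in the finite-dimensional space $\bigoplus_{n<n_0}V_n$, a
contradiction.
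\end{proof}

The last step does not use orbits. It is the classical descent argument behind
Hilbert's Theorem~90, which also underlies~\cite[Proposition~5.1]{Guo}.

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
Let $f$ map a subset of $\alpha\times K^{<\omega}$ onto the space $V$, and
extend it by zero to all of $\alpha\times K^{<\omega}$. By L\'evy's lemma,
partition $K^{<\omega}$ into finite sets $(S_\eta)_{\eta<\lambda}$. For
$\xi<\alpha$, $\eta<\lambda$, $r<\omega$ and a monomial $\mu$ in $r$ variables,
put
\[
 u_{\xi,\eta,r,\mu}=\sum_{t\in S_\eta\cap K^r}\mu(t)f(\xi,t).
\]
For each $t\in S_\eta\cap K^r$, some polynomial over $K$ takes the value $1$ at
$t$ and $0$ at the other points of this finite set. So $f(\xi,t)$ is a linear
combination of the vectors $u_{\xi,\eta,r,\mu}$, and these vectors span $V$.
Their index set is well-orderable. Those that are not in the span of their
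predecessors form a well-ordered basis.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} also determines the strength of the assertion that
$\Bas(K)$ holds for some field, a question of Bleicher~\cite{Bleicher}
discussed by Tachtsis~\cite{Tachtsis}. Recall Blass's principle of small
violations of choice~\cite{Blass79}, denoted $\SVC$: there is a set $S$ such
that every set is the image of a subset of $\alpha\times S$ for some ordinal
$\alpha$.

\begin{corollary}\label{cor:exists}
Let $P$ be a prime field. In $\ZFAm$, the following are equivalent:
\begin{enumerate}
\item $\Bas(K)$ holds for some field $K$;
\item $\Bas(K)$ holds for some field $K$ containing $P$;
\item $\MC$ and $\SVC$ hold.
\end{enumerate}
In $\ZFA$, they are equivalent to $\MC$ alone.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, (1) implies (3) with $S=K^{<\omega}$. If (3) holds
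with witness $S$, the rational function field $K=P(t_s:s\in S)$ satisfies
condition (3) of Theorem~\ref{thm:main}, which gives (2). Clearly (2) implies
(1).

It remains to show in $\ZFA$ that $\MC$ implies $\SVC$. Let $A$ be the set of
atoms and $X$ any set. Form $U$ as in Section~\ref{sec:orbits}, with $A$ in
place of $K$, and partition it into finite sets $(Z_\eta)_{\eta<\lambda}$. In
place of the selectors, use the relation $a\prec b$ saying that the part of $a$
comes before the part of $b$. Power sets of ordinals are linearly orderable,
hence well-orderable under $\MC$. So every set in $\WF$ is well-orderable, and
the construction of $\equiv$ goes through.

By induction on $\eta$, if $a\in Z_\eta$ and $a'\equiv a$, then $a'\in Z_\eta$.
Indeed, the induction hypothesis excludes $a'\prec a$. If $a\prec a'$, take $c$
with $a'a\equiv ac$. Then $c\prec a$ and $c\equiv a$, which is again excluded.
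Hence all orbits are finite, and the first paragraph of
Section~\ref{sec:basis} applies.

We show by $\in$-induction that $O(z/A)=\{z\}$ for all $z\in U$. This is clear
for atoms. If $z$ is a set and $z'\equiv_Az$, then $z'$ is a set, and by the
extension property every member of either set is $\equiv_A$-equivalent to a
member of the other. The induction hypothesis gives $z'=z$. So each $x\in X$ is
invariant over some $q\in A^{<\omega}$, and is determined by $q$ and the class
of $qx$. Thus $S=A^{<\omega}$ witnesses $\SVC$.
\end{proof}

The second Fraenkel model satisfies $\MC$ but not
$\AC$~\cite[Theorem~9.2]{Jech}. By Corollary~\ref{cor:exists}, it contains a
field $K$ satisfying $\Bas(K)$ in every characteristic, which extends Guo's
example. So the orderability hypothesis in the last assertion of
Theorem~\ref{thm:main} cannot be dropped. Nor can it be weakened, since every
field is linearly orderable under $\AC$: for a field $K$ satisfying $\Bas(K)$,
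the Axiom of Choice holds if and only if $K$ can be linearly ordered.

\end{document}
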